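\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\mc}{\mathfrak{c}}
\newcommand{\md}{\mathfrak{d}}
\newcommand{\me}{\mathfrak{e}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\mo}{\mathfrak{o}}
\newcommand{\mpr}{\mathfrak{p}}
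\newcommand{\mq}{\mathfrak{q}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Twisted $L$-functions and Parseval's identity]
{Twisted $L$-functions over number fields and Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Burgess bound
$L(1/2,\pi\otimes\chi)\ll(\N\mq)^{3/8+\eps}$ for the twists of a fixed
cuspidal representation of $\GL_2$ over any number field by Hecke
characters of arbitrary conductor $\mq$. This contains the theorem of
Blomer and Harcos. The argument uses no spectral decomposition, no
Kuznetsov or Voronoi formula, and no Weil bound. The character sums that
arise are needed only in mean square, and there Parseval's identity
suffices.
\end{abstract}

\setcounter{tocdepth}{2}
\maketitle
\tableofcontents

\section{Introduction}

Blomer and Harcos \cite[Theorem~1]{BH} proved that, over a totally real
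number field $K$, the twists of a cuspidal representation $\pi$ of $\GL_2$
by Hecke characters $\chi$ of conductor $\mq$ satisfy
\begin{equation}\label{BHbound}
L(1/2,\pi\otimes\chi)\ll_{\pi,\chi_\infty,K,\eps}
(\N\mq)^{\frac12-\frac18(1-2\theta)+\eps},
\end{equation}
where $\theta\geq0$ is any admissible exponent in the Ramanujan--Petersson
problem. The purpose of this paper is to derive \eqref{BHbound}, with
$\theta$ replaced by $0$, from Hecke's integral, the Cauchy--Schwarz
inequality, and Parseval's identity on the ring of residues modulo $\mq$.

From now on $K$ is any number field. We fix an irreducible cuspidal
representation $\pi$ of $\GL_2(\A_K)$ whose central character is unitary,
and $\chi$ denotes a unitary Hecke character of conductor $\mq$.

\begin{theorem}\label{main}
For every $\eps>0$ we have
$L(1/2,\pi\otimes\chi)\ll_{\pi,\chi_\infty,K,\eps}(\N\mq)^{3/8+\eps}$.
\end{theorem}

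\begin{remark}
Theorem~\ref{main} implies \eqref{BHbound} for every $\theta\geq0$. The
ideal $\mq$ is arbitrary, and it may share factors with the conductor of
$\pi$.
\end{remark}

\begin{remark}
It is the proof that is new here, not the bound. The estimate
\eqref{BHbound} was extended to all number fields by Wu \cite{Wu} and Maga
\cite{Ma}. The exponent $3/8$ is due to Bykovski\u{\i} \cite{By} and
Blomer--Harcos \cite{BH1} over $\QQ$, and to Yang \cite{Ya} in general.
Yang's result goes further than Theorem~\ref{main}: it is explicit in $\pi$
and $\chi_\infty$, and it includes Eisenstein series. We do not treat these
aspects.
\end{remark}

\begin{remark}
The proof in \cite{BH} rests on a spectral decomposition of shifted
convolution sums, a Kuznetsov formula over $K$, and Weil's bound for
Kloosterman sums. The proof in \cite{Wu} uses the spectral decomposition
and the decay of matrix coefficients. The proof in \cite{Ya} develops a
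regularized relative trace formula, continues its terms meromorphically,
and bounds the regular orbital integrals by square-root cancellation in
complete character sums. Over $\QQ$ there are also proofs by delta methods
and Voronoi summation \cite{Mu,AHLS}. None of these tools appears below.
We use only the classical facts about the single representation $\pi$ and
its twists that are stated in Sections~\ref{heckesec} and \ref{periodsec}.
\end{remark}

Much of our framework is borrowed. Amplification comes from Duke,
Friedlander and Iwaniec \cite{DFI}. Regarding the fixed form as a form of
level $\mq$ is the idea behind \cite{By,BH1}. Fouvry, Kowalski and Michel
\cite{FKM} organized the resulting character sums as correlation sums
indexed by matrices. The adelic versions of this method, by Yang \cite{Ya}
and Nadarajan \cite{Na}, are the closest predecessors of our argument. The
unipotent translate and the truncation in Lemma~\ref{period} follow
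Venkatesh \cite{Ve} and Michel--Venkatesh \cite{MV}, and the former device
goes back to Sarnak. Bounding a compact piece of a period by the geometric
side of an amplified kernel is the method of Iwaniec--Sarnak \cite{IS}, in
the form used by Nelson \cite{Ne}.

The step that we have not found in the literature is the following. An
amplifier of length $L$ produces about $L^4$ correlation sums, each
governed by a cross-ratio modulo $\mq$. These cross-ratios remain distinct
up to $L\asymp(\N\mq)^{1/4}$, which is exactly the length that gives the
Burgess exponent. Hence nothing is lost if we apply Cauchy--Schwarz and
extend the sum to all residues, in the spirit of the completion step of
Burgess \cite{Bur}. The complete mean square is bounded by Parseval's
identity. This replaces both the Riemann hypothesis for curves and the
analysis of stationary points for prime power moduli.

The motivating application is Hilbert's eleventh problem. The deductions
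in \cite{BH} of bounds for half-integral weight Fourier coefficients and
for representation numbers of ternary quadratic forms use only the
statement \eqref{BHbound}, so they can be based on the proof given here.

Section~\ref{partone} collects the background and reduces
Theorem~\ref{main} to a bound for a finite average of values of a cusp
form. The central estimate is Theorem~\ref{meansquare} in
Section~\ref{corrsec}, and Theorem~\ref{main} is deduced from it in
Section~\ref{proofsec}.

\section{Part I: Background on cusp forms and periods}\label{partone}

\subsection{Notation}

\subsubsection{Adeles and ideals}
We write $\mo$, $\md$, $\A$ for the ring of integers, the different and the
adele ring of $K$, and $K_\infty$ for the archimedean part of $\A$. The
module of an idele $y$ is $|y|$, and $\psi$ is the standard character of
$K\backslash\A$. Ideals are nonzero and integral unless called fractional.
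Their norm, divisor function and Euler function are $\N$, $\tau$,
$\varphi$. Implied constants may depend on $K$, $\pi$, $\chi_\infty$ and
$\eps$, and $\eps$ may change from line to line.

Let $\mc_\pi$ be the conductor of $\pi$, and put
\[
Q:=\N\mq,\qquad R:=\mo/\mq,\qquad \mn:=2\mc_\pi .
\]
The factor $2$ only ensures that $\mn\neq\mo$. Let $S$ be the set of primes
dividing $\mn\mq$, and put
\[
\mo_S:=\prod_{\mpr\in S}\mo_\mpr,\qquad
\OO:=\prod_{\mpr\notin S}\mo_\mpr,\qquad
U:=\{u\in\mo_S^\times\mid u\equiv1\bmod\mn\}.
\]
The restriction of $\chi$ to $\mo_S^\times$ comes from a primitive
character $\chi_0$ of $R^\times$, which we extend by zero to $R$.

\subsubsection{Matrices and measures}
We write $h(y):=\smat y001$. Haar measures give mass $1$ to
$\mo_\mpr^\times$, to $\GL_2(\mo_\mpr)$, and (in integrals over $U$) to
$U$. In
\[
X:=\GL_2(K)\backslash\GL_2(\A)
\]
the set $Y_1\leq|\det x|\leq Y_2$ has finite measure, proportional to
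$\log(Y_2/Y_1)$. For a compactly supported function $f$ on $\GL_2(\A)$, or
on one of its factors, we put
$\rho(f)\Phi(x):=\int\Phi(xg)f(g)\,dg$.

For $\mm$ coprime to $\mn\mq$ let $\MM(\mm)$ be the set of $2\times2$
matrices over $\OO$ whose determinant generates $\mm\OO$. Its measure is
\begin{equation}\label{volM}
\vol\MM(\mm)=\sum_{\mb\mid\mm}\N\mb\leq\tau(\mm)\N\mm .
\end{equation}

\subsection{Counting in adelic boxes}

Fix $B\geq1$. For a fractional ideal $\ma$ let $\BB(\ma)$ be the set of
adeles $x$ with $|x_v|\leq B$ for all $v\mid\infty$ and
$x_\mpr\in\ma\mo_\mpr$ for all $\mpr$. The next lemma takes care of the
class group and the units.

\begin{lemma}\label{count}
Let $y\in\A^\times$. The following bounds hold with constants depending
only on $K$, $B$, $\eps$.
\begin{itemize}
\item[(a)] There are $O(|y|/\N\ma)$ elements $r\in K^\times$ with
$r/y\in\BB(\ma)$.
\item[(b)] For an ideal $\mm$, any $r\in K^\times$ has $O((\N\mm)^\eps)$
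factorizations $r=bc$ in $K$ with $b/y\in\BB(\mm^{-1})$ and
$cy\in\BB(\mm^{-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Multiplying $y$ by a finite idele that represents $\ma$, we reduce to
$\ma=\mo$. The count depends only on $y$ modulo $K^\times$. The idele
classes of module $1$ form a compact group, so we may assume that $y$ is an
element of a fixed compact set times the scalar
$Y:=|y|^{1/[K:\QQ]}\in K_\infty^\times$. Then $r$ is a nonzero point of a
fixed lattice in $K_\infty$, within distance $O(Y)$ of the origin. There
are $O(Y^{[K:\QQ]})$ such points.

(b) Suppose that a factorization exists. Then $r\mm^2$ is an integral ideal
and $|r_v|\ll1$ for $v\mid\infty$. Hence $\N(r\mm^2)\ll(\N\mm)^2$, and
$|r_v|\gg(\N\mm)^{-2}$ for $v\mid\infty$. The integral ideal $(b/y)\mm$
divides $r\mm^2$, which leaves $O((\N\mm)^\eps)$ choices for the fractional
ideal $(b)$. Moreover $b/y=r/(cy)$ shows that
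$(\N\mm)^{-2}\ll|(b/y)_v|\ll1$ for $v\mid\infty$. By Dirichlet's unit
theorem, only $O((\log2\N\mm)^{[K:\QQ]})$ generators of $(b)$ satisfy these
inequalities.
\end{proof}

\subsection{Hecke eigenvalues and $L$-functions}\label{heckesec}

Write $L(s,\pi)=\sum_\mm\lambda(\mm)(\N\mm)^{-s}$, and let $\Lambda(s)$ be
the product of $L(s,\pi_v\otimes\chi_v)$ over all places $v$. We recall
three standard facts.

First, $\Lambda$ is entire, and its functional equation
\cite[Theorem~11.1]{JL} has conductor $O(Q^2)$. Thus for fixed $\sigma>0$,
\begin{equation}\label{FE}
|\Lambda(1/2-\sigma+it)|\ll Q^{2\sigma}|\Lambda(1/2+\sigma+it)|,
\qquad t\in\mathbb{R}.
\end{equation}

Second, as $\pi_\mpr$ is unitary and generic, there is
$\theta_\mpr<1/2$ depending only on $\pi_\mpr$ such that
\begin{equation}\label{local}
L(s,\pi_\mpr\otimes\chi_\mpr)^{-1}
=\prod_{i=1}^2\bigl(1-\alpha_i(\N\mpr)^{-s}\bigr),
\qquad|\alpha_i|\leq(\N\mpr)^{\theta_\mpr}.
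\end{equation}
For $\mpr\nmid\mn$ one may take $\theta_\mpr=1/4$ by \cite{GJ}, and the
factor equals $1$ if in addition $\mpr\mid\mq$. (Any uniform exponent below
$1/2$ would serve in place of $1/4$.)

Third, by Rankin--Selberg theory \cite{Ja,GJ} the series
$\sum_{(\mm,\mn)=\mo}|\lambda(\mm)|^2(\N\mm)^{-s}$ converges for $\Re s>1$
and is holomorphic on $\Re s\geq1$ apart from a simple pole at $s=1$. The
Wiener--Ikehara theorem then gives
\begin{equation}\label{RS}
\sum_{\N\mm\leq x,\ (\mm,\mn)=\mo}|\lambda(\mm)|^2\asymp x,\qquad x\geq1.
\end{equation}
In particular, \eqref{local} and \eqref{RS} show that
$L(s,\pi\otimes\chi)\ll1$ on $\Re s=1+\eps$.

\begin{lemma}\label{amplifier}
For $L\geq1$ we have
\[
A(L):=\sum_{\N\mm\leq L,\ (\mm,\mn\mq)=\mo}|\lambda(\mm)|^2\gg LQ^{-\eps}.
\]
\end{lemma}

\begin{proof}
By \eqref{RS} we have $A(x)\ll A(L)^{1/3}x^{2/3}$ for $0<x\leq L$. Let
$\ma$ run over the ideals composed of primes that divide $\mq$ but not
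$\mn$. By \eqref{RS} and multiplicativity,
\[
L\ll\sum_\ma|\lambda(\ma)|^2A(L/\N\ma)
\ll A(L)^{1/3}L^{2/3}\sum_\ma\frac{|\lambda(\ma)|^2}{(\N\ma)^{2/3}}.
\]
Since $|\lambda(\ma)|\leq\tau(\ma)(\N\ma)^{1/4}$, the last sum is a product
of uniformly bounded factors indexed by primes dividing $\mq$. It is
therefore $O(Q^\eps)$.
\end{proof}

\subsection{Hecke's integral}\label{periodsec}

Let $\phi$ be a pure tensor in $\pi$ whose Whittaker function $\prod_vW_v$
is chosen as follows. At a prime $\mpr$ we take the newvector \cite{Ca}. It
is fixed by the matrices in $\GL_2(\mo_\mpr)$ with bottom row congruent to
$(0,1)$ modulo $\mn$, and
\[
W_\mpr(h(y))=\lambda(\mpr^k)(\N\mpr)^{-k/2},\qquad k=v_\mpr(y\md),
\]
with the value $0$ for $k<0$. At $v\mid\infty$ we take a vector, finite
under the maximal compact subgroup, such that
\[
\int_{K_v^\times}W_v(h(y))\chi_v(y)|y|^s\,d^\times y
=L(1/2+s,\pi_v\otimes\chi_v);
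\]
see \cite[Theorems~5.15 and 6.4]{JL} and their proofs. The cusp form $\phi$
depends only on $\pi$ and $\chi_\infty$. It is bounded and rapidly
decreasing, and it satisfies
\begin{equation}\label{eigen}
\rho(\mathbf 1_{\MM(\mm)})\phi=\lambda(\mm)(\N\mm)^{1/2}\phi,\qquad
\rho(f_\infty)\phi=\phi
\end{equation}
for all $\mm$ coprime to $\mn\mq$ and some fixed
$f_\infty\in C_c^\infty(\GL_2(K_\infty))$. The second identity is
Harish-Chandra's \cite[Theorem~1]{HC}. Indeed, by admissibility, the test
functions invariant under conjugation by the maximal compact subgroup act
on a finite-dimensional space containing $\phi$. The resulting operators
form a linear space that has the identity in its closure, and hence
contains it.

Let $q$ generate $\mq\mo_S$. We define
\[
\Phi(g):=\phi\bigl(g\smat q101\bigr),\qquad
P(y):=\int_U\Phi(h(yu))\chi(u)\,du,\qquad y\in\A^\times,
\]
where the matrix $\smat q101$ sits at the places in $S$. Then $\Phi\ll1$,
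and $\Phi$ also satisfies \eqref{eigen}.

\begin{lemma}\label{period}
We have
\[
L(1/2,\pi\otimes\chi)\ll Q^{3/8+\eps}
+Q^{1/2+\eps}\sup_{Q^{-1/4}\leq|y|\leq Q^{1/4}}|P(y)|.
\]
\end{lemma}

\begin{proof}
Consider the entire function
\[
Z(s):=\int_{K^\times\backslash\A^\times}\Phi(h(y))\chi(y)|y|^s\,d^\times y
=\int_0^\infty F(Y)\,Y^s\,\frac{dY}Y,
\]
where $F(Y)$ is the integral of $\Phi(h(y))\chi(y)$ over the compact set of
idele classes of module $Y$. Averaging over $U$ shows that
$F(Y)\ll\sup_{|y|=Y}|P(y)|$.

For large $\Re s$, the integral $Z(s)$ unfolds to a product of local
integrals \cite[\S11]{JL}. At $\mpr\nmid\mq$ the local integral is
$(\N\md_\mpr)^sL(1/2+s,\pi_\mpr\otimes\chi_\mpr)$ times a constant of
modulus $1$. At $\mpr^m\,\|\,\mq$ with $m\geq1$ it is
\[
\int_{K_\mpr^\times}\psi_\mpr(y)\,W_\mpr(h(yq))\,\chi_\mpr(y)|y|^s\,d^\times y.
\]
The integral of $\psi_\mpr\chi_\mpr$ over $v_\mpr(y)=j$ vanishes unless
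$j=-m-v_\mpr(\md)$. For this $j$ it is a normalized Gauss sum of modulus
$(\N\mpr)^{m/2}/\varphi(\mpr^m)$, and $W_\mpr(h(yq))=1$. Therefore, for all
$s$ and some constant $\eta$ of modulus $1$,
\[
Z(s)=\eta\,\frac{Q^{1/2}}{\varphi(\mq)}\,(Q\,\N\md)^s\,\Lambda(1/2+s)
\prod_{\mpr\mid(\mq,\mn)}L(1/2+s,\pi_\mpr\otimes\chi_\mpr)^{-1}.
\]
By \eqref{local} this gives $L(1/2,\pi\otimes\chi)\ll Q^{1/2}|Z(0)|$. By
Stirling's formula it also gives $Z(s)\ll Q^{2\eps}(1+|s|)^{-2}$ on the
line $\Re s=1/2+\eps$, and by \eqref{FE} the same bound holds on
$\Re s=-1/2-\eps$. Mellin inversion on these two lines yields
\[
F(Y)\ll Q^{2\eps}\min(Y,Y^{-1})^{1/2}.
\]
Hence the range $Y\notin[Q^{-1/4},Q^{1/4}]$ contributes $O(Q^{-1/8+2\eps})$
to $Z(0)$. The remaining range has measure $\frac12\log Q$, and the lemma
follows.
\end{proof}

\section{Part II: Subconvexity and correlation sums}

\subsection{Where the exponent comes from}

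This subsection is only a guide, and nothing later depends on it. Take
$K=\QQ$, a Maass form $\phi$ of level $1$ and a prime modulus $q$, and
ignore factors $q^\eps$. The typical case of the bound we need is
\[
P=\frac1q\sum_{u\bmod q}\chi(u)\,\phi\Bigl(\frac{u+i}q\Bigr)\ll q^{-1/8}.
\]
An amplifier of length $L$ and Cauchy--Schwarz lead to
\[
L^2|P|^2\ll L+\frac1L\sum_\gamma|C(\gamma)|,\qquad
C(\gamma)=\frac1q\sum_{x\bmod q}\chi\Bigl(\frac{ax+b}{cx+d}\Bigr)\bar\chi(x),
\]
where $\gamma=\smat abcd$ runs over about $L^4$ integer matrices with
entries $O(L)$. For generic $\gamma$, the size of $C(\gamma)$ depends only
on $t=bc/(ad-bc)$ modulo $q$. The numerator and denominator of $t$ are
$O(L^2)$, so distinct values of $t$ are incongruent if $L$ is a small
multiple of $q^{1/4}$. Parseval's identity gives
$\sum_{t\bmod q}|C|^2\ll1$. Hence $\sum_\gamma|C(\gamma)|\ll L^2$, and
$P\ll L^{-1/2}\asymp q^{-1/8}$.

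\subsection{Correlation sums}\label{corrsec}

For a character $\xi$ of $R^\times$ and a matrix $g=\smat abcd$ over $R$ we
put
\[
C_\xi(g):=\frac1{\varphi(\mq)}\sum_{x\in R^\times}
\chi_0(ax+b)\,\bar\chi_0(cx+d)\,\xi(x).
\]
Fix a compact set $\Omega\subseteq\GL_2(K_\infty)$, and let
$y\in\A^\times$. For ideals $\ml,\mm$ coprime to $\mq$, let
$\Gamma(\ml,\mm)$ be the set of $\gamma=\smat abcd\in\GL_2(K)$ such that
$ad\neq0$, $(\det\gamma)=\ml\mm^{-1}$, and the adelic matrix
\[
\gamma^y:=h(y)^{-1}\gamma\,h(y)=\begin{pmatrix}a&b/y\\cy&d\end{pmatrix}
\]
has archimedean component in $\Omega$ and entries in $\mm^{-1}\mo_\mpr$ at
every prime $\mpr$. Such a matrix $\gamma^y$ reduces modulo $\mq$ to an
element of $\GL_2(R)$, so we can define
\[
T_\xi(\ml,\mm):=\sum_{\gamma\in\Gamma(\ml,\mm)}|C_\xi(\gamma^y)|.
\]

\begin{theorem}\label{meansquare}
There is a constant $0<\kappa\leq1$, depending only on $K$ and $\Omega$,
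with the following property. If $L=\kappa Q^{1/4}$ and
$Q^{-1/4}\leq|y|\leq Q^{1/4}$, then
\[
\sum_{\substack{\N\ml,\,\N\mm\leq L\\(\ml\mm,\mq)=\mo}}
\frac{T_\xi(\ml,\mm)^2}{\N(\ml\mm)}\ll_{K,\Omega,\eps}Q^\eps .
\]
\end{theorem}

All the cancellation comes from the next lemma. For $g=\smat abcd\in\GL_2(R)$
and $t\in R$ we write
\[
t(g):=\frac{bc}{ad-bc},\qquad C^*(t):=\max_{t(g)=t}|C_\xi(g)|.
\]

\begin{lemma}\label{parseval}
We have
\begin{equation}\label{allt}
\sum_{t\in R}C^*(t)^2\leq\tau(\mq)^3.
\end{equation}
If $g\in\GL_2(R)$ has one off-diagonal entry equal to $0$ and the other
equal to $e$, then
\begin{equation}\label{triangular}
|C_\xi(g)|^2\leq\frac{Q}{\varphi(\mq)^2}\,\N\gcd(e,\mq).
\end{equation}
\end{lemma}

\begin{proof}
Since $\chi_0$ is primitive, its additive Fourier coefficients are Gauss
sums of modulus $Q^{1/2}$ or $0$. Parseval's identity therefore gives
\[
\sum_{b\in R}\Bigl|\sum_{x\in R}w(x)\chi_0(x+b)\Bigr|^2
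\leq Q\sum_{x\in R}|w(x)|^2
\]
for every $w:R\to\CC$, and likewise for $\bar\chi_0$. Hence, for any values
of the remaining entries,
\begin{equation}\label{line}
\sum_{b\in R}\bigl|C_\xi\smat1bcd\bigr|^2\leq\frac Q{\varphi(\mq)},\qquad
\sum_{d\in R}\bigl|C_\xi\smat ab1d\bigr|^2\leq\frac Q{\varphi(\mq)}.
\end{equation}

Call two elements of $\GL_2(R)$ equivalent if one arises from the other by
multiplying rows and columns by units. Both $t(g)$ and $|C_\xi(g)|$ depend
only on the class of $g$; for the columns one rescales $x$. So
\eqref{allt} will follow if the sum of $|C_\xi|^2$ over all classes is at
most $\tau(\mq)^3$. By the Chinese remainder theorem we may assume that
$\mq=\mpr^m$ with $m\geq1$. Let $\varpi$ generate the maximal ideal of $R$.
As $R$ is local, $ad$ or $bc$ is a unit. Accordingly, $g$ is equivalent to
a matrix
\[
\begin{pmatrix}1&*\\\varpi^j&1\end{pmatrix}
\qquad\text{or}\qquad
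\begin{pmatrix}\varpi^j&1\\1&*\end{pmatrix},\qquad0\leq j\leq m.
\]
To see this, scale the first column so that $c/d$, respectively $a/b$,
becomes $\varpi^j$, and then scale the rows. By \eqref{line} the sum over
all classes is at most $2(m+1)Q/\varphi(\mq)\leq4(m+1)\leq(m+1)^3$. This
proves \eqref{allt}.

Now let $\mq$ be general. The matrix $\smat ae0d$ is equivalent to
$\smat1{eu}01$ for every $u\in R^\times$. Here $eu$ takes at least
$\varphi(\mq)/\N\gcd(e,\mq)$ values, so \eqref{triangular} follows from
\eqref{line}. The lower triangular case reduces to this one by the
substitution $x\mapsto x^{-1}$, which replaces $\chi_0$, $\xi$,
$\smat abcd$ by $\bar\chi_0$, $\bar\xi$, $\smat dcba$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{meansquare}]
Choose $B$ so that, on $\Omega$, the entries and the quantity $bc/(ad-bc)$
are bounded by $B$ at every archimedean place. For
$\gamma\in\Gamma(\ml,\mm)$, the entries of $\gamma^y$ then lie in
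$\BB(\mm^{-1})$. The determinant takes $O(1)$ values on $\Gamma(\ml,\mm)$,
because the ratio of two values is a unit in a fixed compact subset of
$K_\infty^\times$. We write $T_\xi=T'+T''$, where $T'$ collects the terms
with $bc=0$.

If $bc=0$, then $ad=\det\gamma$, and Lemma~\ref{count}(b) leaves
$O(Q^\eps)$ choices for $(a,d)$. For diagonal $\gamma$ we use
$|C_\xi|\leq1$. Otherwise let $\me$ be the greatest common divisor of $\mq$
and the nonzero off-diagonal entry of $\gamma^y$. This entry lies in
$\BB(\me\mm^{-1})$, so \eqref{triangular} and Lemma~\ref{count}(a) give
\[
T'(\ml,\mm)\ll Q^\eps\Bigl(1+\sum_{\me\mid\mq}
\frac{(\N\me)^{1/2}}{Q^{1/2}}\cdot
\frac{(|y|+|y|^{-1})\,\N\mm}{\N\me}\Bigr)\ll Q^\eps.
\]
Thus $T'$ contributes $O(Q^\eps)$ to the sum in the theorem.

If $bc\neq0$, then $t:=bc/\det\gamma$ is a nonzero element of
$K\cap\BB((\ml\mm)^{-1})$, and it reduces to $t(\gamma^y)$ modulo $\mq$.
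The numbers $t$ and $\det\gamma$ determine the nonzero products $bc$ and
$ad$. By Lemma~\ref{count}(b), each $t$ therefore comes from $O(Q^\eps)$
matrices in $\Gamma(\ml,\mm)$. For $\me$ coprime to $\mq$, let $\TT(\me)$
be the set of $t\in K^\times\cap\BB(\me^{-1})$ whose denominator ideal is
exactly $\me$. Then $\#\TT(\me)\ll\N\me$ by Lemma~\ref{count}(a), and
Cauchy--Schwarz gives
\[
T''(\ml,\mm)^2
\ll Q^\eps\Bigl(\sum_{\me\mid\ml\mm}\sum_{t\in\TT(\me)}C^*(t)\Bigr)^2
\ll Q^\eps\sum_{\me\mid\ml\mm}\N\me\sum_{t\in\TT(\me)}C^*(t)^2.
\]
For a given $\me$, the sum of $\N\me/\N(\ml\mm)$ over the pairs with
$\me\mid\ml\mm$ is at most $\sum_{\N\ma\leq L^2}\tau(\ma\me)/\N\ma\ll Q^\eps$.
Hence
\begin{equation}\label{regular}
\sum_{\ml,\mm}\frac{T''(\ml,\mm)^2}{\N(\ml\mm)}
\ll Q^\eps\sum_{\substack{\N\me\leq L^2\\(\me,\mq)=\mo}}\
\sum_{t\in\TT(\me)}C^*(t)^2.
\end{equation}

The sets $\TT(\me)$ are disjoint. Suppose that two distinct elements
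$t\in\TT(\me)$ and $t'\in\TT(\me')$ occurring in \eqref{regular} are
congruent modulo $\mq$. Then $0\neq t-t'\in\mq(\me\me')^{-1}$, so that
\[
\kappa^{-4}=Q/L^4\leq|N_{K/\QQ}(t-t')|\leq(2B)^{[K:\QQ]}.
\]
We choose $\kappa$ so small that this is impossible. Then each residue
class occurs at most once in \eqref{regular}, and \eqref{allt} finishes
the proof.
\end{proof}

\subsection{The Burgess bound for twisted $L$-functions}\label{proofsec}

We now prove Theorem~\ref{main}. By Lemma~\ref{period} it suffices to show
that
\begin{equation}\label{goal}
P(y)\ll Q^{-1/8+\eps},\qquad Q^{-1/4}\leq|y|\leq Q^{1/4}.
\end{equation}
Let $\Omega$ be the set of products $g_1g_2^{-1}$ with $g_1,g_2$ in the
support of $f_\infty$, and let $L=\kappa Q^{1/4}$ be as in
Theorem~\ref{meansquare}. Since $P(y)\ll1$, we may assume that $L\geq1$.

\subsubsection{The test function}
We first write $P(y)$ as an integral over an open set. Put
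\begin{align*}
J&:=\{k\in\GL_2(\mo_S)\mid k\equiv1\bmod\mn\},\\
J_0&:=\bigl\{\smat abcd\in J\mid a+b\equiv c+d\bmod\mq\bigr\}.
\end{align*}
The group $J_0$ is the stabilizer in $J$ of the point
$(1:1)\in\mathbb P^1(R)$, so $\vol J_0\gg Q^{-1-\eps}$. The identity
\[
\begin{pmatrix}q&1\\0&1\end{pmatrix}^{-1}
\begin{pmatrix}a&b\\c&d\end{pmatrix}
\begin{pmatrix}q&1\\0&1\end{pmatrix}
=\begin{pmatrix}a-c&(a+b-c-d)/q\\cq&c+d\end{pmatrix}
\]
shows that $\Phi$ is right $J_0$-invariant. Define a function supported on
$J$ by
\[
f_S\smat abcd:=\chi_0(a+b)\,\bar\chi_0(c+d),\qquad\smat abcd\in J.
\]
It is right $J_0$-invariant, and $f_S(h(u))=\chi(u)$ for $u\in U$. If
$f_S(k)\neq0$, then $u:=(a+b)/(c+d)$ lies in $U$ and $k\in h(u)J_0$. So the
support of $f_S$ is $h(U)J_0$. The image $H$ of $U$ in $R^\times$ has index
$O(1)$, and the support has measure
\[
\nu=\#H\cdot\vol J_0,\qquad Q^{-\eps}\ll\nu\leq1.
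\]
For every right $J_0$-invariant function $\Psi$ we conclude that
\begin{equation}\label{thicken}
\int_J\Psi(k)f_S(k)\,dk=\nu\int_U\Psi(h(u))\chi(u)\,du.
\end{equation}

At the primes outside $S$ we place the amplifier
\[
f_{\mathrm{amp}}:=\sum_\mm\frac{z(\mm)}{(\N\mm)^{1/2}}\mathbf 1_{\MM(\mm)},
\qquad
z(\mm):=\begin{cases}\bar\lambda(\mm),&\N\mm\leq L,\ (\mm,\mn\mq)=\mo,\\
0,&\text{otherwise}.\end{cases}
\]
Let $f:=f_\infty\otimes f_S\otimes f_{\mathrm{amp}}$. By \eqref{eigen} and
\eqref{thicken},
\[
\nu A(L)P(y)=\rho(f)\Phi(h(y))
=\int_X\Phi(x)\sum_{\gamma\in\GL_2(K)}f(h(y)^{-1}\gamma x)\,dx.
\]
The integrand vanishes unless $|y|/L\ll|\det x|\ll|y|$, and this part of
$X$ has measure $O(Q^\eps)$. We apply Cauchy--Schwarz, use $\Phi\ll1$, and
unfold the square. The result is
\begin{equation}\label{CS}
A(L)^2|P(y)|^2\ll Q^\eps\sum_{\gamma\in\GL_2(K)}|G(\gamma^y)|,\qquad
G(\delta):=\int_{\GL_2(\A)}f(\delta g)\bar f(g)\,dg.
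\end{equation}
The sum is finite, since $G$ has compact support.

\subsubsection{The kernel}
The function $G$ factors as $G_\infty G_SG_{\mathrm{amp}}$. The factor
$G_\infty$ is bounded and supported in $\Omega$.

The factor $G_S$ is supported in $J$. For $\delta=\smat abcd\in J$, the
complex conjugate of \eqref{thicken} gives
\[
G_S(\delta)=\frac\nu{\#H}\sum_{x\in H}
\chi_0(ax+b)\,\bar\chi_0(cx+d)\,\bar\chi_0(x)
=\nu\sum_\xi C_\xi(\delta),
\]
where $\xi$ runs over the $O(1)$ characters of $R^\times$ that agree with
$\bar\chi_0$ on $H$.

To compute $G_{\mathrm{amp}}(\delta)$, write
$\OO^2\cap\delta^{-1}\OO^2=g_0\OO^2$. Then $g_0\in\MM(\mm)$ and
$\delta g_0\in\MM(\ml)$ for certain ideals $\ml,\mm$ coprime to $\mn\mq$,
which are determined by $\delta$. The matrices $g$ and $\delta g$ are both
integral if and only if $g\in g_0\MM(\ma)$ for some $\ma$. In that case
$g\in\MM(\ma\mm)$ and $\delta g\in\MM(\ma\ml)$. By \eqref{volM},
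\[
G_{\mathrm{amp}}(\delta)
=\sum_\ma\frac{z(\ma\ml)\bar z(\ma\mm)}{\sqrt{\N(\ml\mm)}}\,
\frac{\vol\MM(\ma)}{\N\ma}
\ll Q^\eps\sum_\ma\frac{|z(\ma\ml)z(\ma\mm)|}{\sqrt{\N(\ml\mm)}}.
\]
Note that $\delta=(\delta g_0)g_0^{-1}$ has entries in $\mm^{-1}\OO$, and
its determinant generates $\ml\mm^{-1}\OO$.

\subsubsection{Conclusion}
Suppose that $G(\gamma^y)\neq0$. The $S$-component of $\gamma^y$ lies in
$J$, so the diagonal entries of $\gamma$ are congruent to $1$ modulo $\mn$.
In particular they are nonzero. Hence $\gamma\in\Gamma(\ml,\mm)$ for the
ideals $\ml,\mm$ just attached to $\gamma^y$, and these have norm at most
$L$. We insert the three bounds into \eqref{CS} and apply Cauchy--Schwarz
to the sum over $(\ml,\mm)$. Theorem~\ref{meansquare} and the divisor bound
give
\begin{align*}
A(L)^2|P(y)|^2
&\ll Q^\eps\sum_\xi\sum_\ma\sum_{\ml,\mm}|z(\ma\ml)z(\ma\mm)|\,
\frac{T_\xi(\ml,\mm)}{\sqrt{\N(\ml\mm)}}\\
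&\ll Q^\eps\sum_\ma\sum_\ml|z(\ma\ml)|^2\ll Q^\eps A(L).
\end{align*}
By Lemma~\ref{amplifier} we obtain
$|P(y)|^2\ll Q^\eps L^{-1}\ll Q^{-1/4+\eps}$. This is \eqref{goal}, and
Theorem~\ref{main} follows.\qed

\end{document}
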